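\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\EH}{EH}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\env}{\mathsf P}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{CR Yamabe constants of circle bundles and test configurations}
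\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V20, 32Q26, 53C25}
\keywords{CR Yamabe constant, Hodge manifold, test configuration}

\begin{document}

\begin{abstract}
Each K\"ahler form in the first Chern class of an ample line bundle determines a strongly pseudoconvex CR structure on the associated circle bundle. We prove that one of these structures has positive CR Yamabe constant if and only if the infimum of the Einstein--Hilbert invariants of test configurations is positive. In all other cases we show that this infimum equals the supremum of the CR Yamabe constants. No stability is assumed. As applications, we obtain a conjectured characterization of K-semistability and show that positivity descends along finite morphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact strongly pseudoconvex CR manifold of dimension $2n+1$. Its \emph{CR Yamabe constant}, introduced by Jerison and Lee \cite{JL}, is
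\[
\lambda(X)=\inf_\theta\frac{\int_X R_\theta\,\theta\wedge(d\theta)^n}{\bigl(\int_X\theta\wedge(d\theta)^n\bigr)^{n/(n+1)}},
\]
where $R_\theta$ is the pseudohermitian scalar curvature of the contact form $\theta$. Two questions arise once the CR structure is allowed to vary: can $\lambda$ be made positive, and if not, how large can it be? For K\"ahler surfaces, LeBrun \cite{LeB99} answered the Riemannian versions of these questions in terms of algebraic geometry. We answer the CR versions for circle bundles over Hodge manifolds of any dimension.

Let $L$ be an ample line bundle on a compact complex manifold $M$ of dimension $n$. Fix a K\"ahler form $\omega\in c_1(L)$ and put
\[
\cK=\{\varphi\in C^\infty(M)\mid\omega_\varphi=\omega+i\del\bar\del\varphi>0\}.
\]
Each $\varphi\in\cK$ gives a connection form $\theta_\varphi$ with curvature $\omega_\varphi$ on the circle bundle of $L^{-1}$, whose fibers have length one. This defines a strongly pseudoconvex CR manifold $X_\varphi$, and all the $X_\varphi$ are contactomorphic. We study
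\[
\sigma(M,L)=\sup_{\varphi\in\cK}\lambda(X_\varphi).
\]
Testing with $\theta_\varphi$ shows that
\begin{equation}\label{eq:top}
\sigma(M,L)\le\frac{2\pi n\,c_1(M)\cdot L^{n-1}}{(L^n)^{n/(n+1)}}.
\end{equation}
Sung and Takeuchi \cite{ST} proved that $\lambda(X_\varphi)$ is continuous in $\varphi$. They also showed that this bound is attained at K\"ahler--Einstein metrics and at metrics of constant non-positive scalar curvature. Lahdili, Legendre, and Scarpa \cite{LLS23,LLS25} obtained further upper bounds from test configurations, and deduced that equality in \eqref{eq:top} forces K-semistability. Toric families in which $\lambda$ takes all signs are given in \cite{LST}. Our aim is to construct CR structures that match the algebraic upper bounds, even when there is no canonical metric.

Let $\cX$ be an ample test configuration of $(M,L)$ with reduced central fiber. Let $w_{k,i}$ be its weights in degree $k$, with the sign convention of \cite{BHJ}. We call $\cX$ \emph{positive} if $\inf w_{k,i}/k>0$, which can always be arranged by shifting the weights. For rational $\tau$ and sufficiently divisible $k$, write
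\[
\sum_i(k\tau-w_{k,i})_+=\frac1{n!}\Bigl(e(\tau)k^{n+1}+\frac12m(\tau)k^n\Bigr)+O(k^{n-1}).
\]
The functions $e$ and $m$ extend naturally to real $\tau$; see Section~\ref{sec:prelim}. Define
\[
\EH(\cX)=\frac{2\pi n(n+1)\int_0^\infty m(\tau)\tau^{-n-2}\,d\tau}
{\bigl((n+1)(n+2)\int_0^\infty e(\tau)\tau^{-n-3}\,d\tau\bigr)^{n/(n+1)}},
\qquad
\sigma^{\alg}(M,L)=\inf_{\cX}\EH(\cX),
\]
where the infimum is over all positive $\cX$. This is our version of the Einstein--Hilbert invariant of \cite{LLS23,LLS25}. The trivial configuration gives the right-hand side of \eqref{eq:top}.

\begin{theorem}\label{thm:value}
If $\sigma^{\alg}(M,L)\le0$, then $\sigma(M,L)=\sigma^{\alg}(M,L)$. The hypothesis holds whenever $c_1(M)\cdot L^{n-1}\le0$, and so for every $L$ if $M$ is not uniruled.
\end{theorem}

\begin{theorem}\label{thm:sign}
There exists $\varphi\in\cK$ with $\lambda(X_\varphi)>0$ if and only if $\sigma^{\alg}(M,L)>0$.
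\end{theorem}

The following equivalence is part of a conjecture in \cite[Section 1.4]{LLS25}.

\begin{corollary}\label{cor:K}
Assume that $c_1(M)\cdot L^{n-1}\le0$. Then equality holds in \eqref{eq:top} if and only if $(M,L)$ is K-semistable.
\end{corollary}

The next statement does not mention test configurations. Its Riemannian analog fails already for unramified coverings \cite{LeB03}.

\begin{corollary}\label{cor:finite}
Let $\pi\colon M'\to M$ be a finite surjective morphism of degree $d$ between projective manifolds. If $\sigma(M,L)\le0$, then
\[
\sigma(M',\pi^*L)\le d^{1/(n+1)}\sigma(M,L),
\]
with equality if $\pi$ is unramified. In particular, $\sigma(M',\pi^*L)>0$ implies $\sigma(M,L)>0$.
\end{corollary}

We do not determine the value of $\sigma(M,L)$ when it is positive, and we consider only circle-invariant CR structures.

Formulae of this kind go back to Donaldson's conjecture on the Calabi functional \cite{Don}; see \cite{Xia,His}, and also \cite{TZ} for recent work on K-semistable manifolds. Inoue \cite{Ino} proposed an analog for Perelman's entropy and proved one inequality. The monotonicity in Lemma~\ref{lem:action} and the resulting upper bound follow the ideas of \cite{Ino,LLS23}. Our contribution is the lower bound.

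We look for a contact form $f^{-1}\theta_\varphi$ of constant scalar curvature, where $f$ is the terminal velocity of a long Mabuchi geodesic ending at $\varphi$. This equation is non-local and quadratic in $\del f$, so the estimates of Chen and Cheng \cite{CC} do not apply to it. They do apply once $f$ is replaced by a smoothing. The main work is to choose a smoothing for which almost no Dirichlet energy is lost. Theorems of Li \cite{Li} and Trusiani \cite{Tru} then turn the limiting geodesic ray into test configurations.

Section~\ref{sec:prelim} collects background material. Section~\ref{sec:geodesic} proves inequalities along geodesics and the upper bound. We solve the smoothed equation in Section~\ref{sec:equation} and control the loss of energy in Section~\ref{sec:convergence}. The results above are proved in Section~\ref{sec:proofs}.

\section{K\"ahler potentials and test configurations}\label{sec:prelim}

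Put $V=L^n$ and $\Ric=\Ric(\omega)$. The symbols $\tr$, $\Delta=\tr i\del\bar\del$, and $\ip{\del y}{\del z}=\operatorname{Re}\tr(i\del y\wedge\bar\del z)$ refer to $\omega_\varphi$, as does the scalar curvature $S$. Integrals over $M$ and the $L^2$-norm $\|\cdot\|$ are taken with respect to $\omega_\varphi^n$ unless another measure is shown. With $F=\log(\omega_\varphi^n/\omega^n)$ we have $S=-\Delta F+\tr\Ric$.

For a positive function $g$ on $M$, set
\[
U_g=(4+4/n)\,g^{n/2}\Delta g^{-n/2}=-2(n+1)\Delta\log g+n(n+1)|\del\log g|^2.
\]
Thus
\begin{equation}\label{eq:ibp}
\int zU_g=\int\bigl(n(n+1)z|\del\log g|^2+2(n+1)\ip{\del z}{\del\log g}\bigr).
\end{equation}
The contact form $g^{-1}\theta_\varphi$ has scalar curvature $g(S-U_g)$; see \cite[Sections 2 and 3]{ST}. Hence $\lambda(X_\varphi)>0$ if $S>U_g$, and in general
\begin{equation}\label{eq:yamabe}
-\|\min(S-U_g,0)\|_{L^{n+1}}\le\lambda(X_\varphi)\le
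\frac{\int\bigl(Sg^{-n}+n(n+1)g^{-n-2}|\del g|^2\bigr)}{\bigl(\int g^{-n-1}\bigr)^{n/(n+1)}}.
\end{equation}
The first inequality is the H\"older inequality for the Yamabe quotient of $g^{-1}\theta_\varphi$.

We refer to \cite{Dar} for the space $(\mathcal E^1,d_1)$ of finite energy potentials and its geodesics. For a closed real $(1,1)$-form $\varpi$, let $E$ and $E^\varpi$ be the functionals that vanish at $0$ and have variations $\int\dot\varphi$ and $\int\dot\varphi\tr\varpi$. Put
\[
\mathcal J=E^\omega-nE,\qquad \cM(\varphi)=\int F-E^{\Ric}(\varphi).
\]
Up to a multiple of $E$, the functional $\cM$ is the K-energy. We use the following standard facts \cite{BB,BDL,Dar}.
\begin{itemize}
\item Along geodesics, $E$ is affine, $\cM$ is convex, and $E^\varpi$ is convex if $\varpi\ge0$.
\item $|\sup\varphi|+|E^\varpi(\varphi)|\le C(d_1(0,\varphi)+1)$, and $\mathcal J(\varphi)\ge C^{-1}d_1(0,\varphi-E(\varphi)/V)-C$.
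\item $\cM$ is lower semicontinuous, and a $d_1$-bounded set on which it is bounded above is relatively compact.
\end{itemize}

Let $(\varphi_t)_{0\le t\le T}$ be the geodesic from $0$ to a bounded potential $\varphi$, and let $f_\varphi$ be its left derivative at $t=T$. We have $\varphi/T\le f_\varphi$, and all velocities lie between $\inf\varphi/T$ and $\sup\varphi/T$. If $\varphi\in\cK$, then by \cite{BB}
\begin{equation}\label{eq:subslope}
\int Sf_\varphi\le-\cM(\varphi)/T\le\int S(\omega)\dot\varphi_0\,\omega^n.
\end{equation}
Let $\env$ denote the largest $\omega$-psh function below its arguments. The map $\env(0,\cdot)$ does not increase $d_1$. We put
\[
\varphi^\tau_t=\env(0,\varphi_t-t\tau)=\inf_{0\le s\le t}(\varphi_s-s\tau),\qquad\varphi^\tau=\varphi_T^\tau.
\]
The second equality is the Legendre transform formula of Darvas and Rubinstein; see \cite{Dar}.

\begin{lemma}\label{lem:velocity}
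The path $\varphi^\tau_t$ is a geodesic. If $\varphi$ has bounded Laplacian, the following hold.
\begin{enumerate}
\item The law of $f_\varphi$ under $\omega_\varphi^n$ equals that of $\dot\varphi_0$ under $\omega^n$. Moreover $T\int f_\varphi=E(\varphi)$, $T\int|f_\varphi|=d_1(0,\varphi)$, and $T\int(\tau-f_\varphi)_+=-E(\varphi^\tau)$.
\item The measure $\omega_{\varphi^\tau}^n$ equals $\omega_\varphi^n$ on $\{f_\varphi\le\tau\}$ and $1_{\{\varphi^\tau=0\}}\omega^n$ elsewhere.
\item Let $\varphi_j\to\varphi$ uniformly, with uniformly bounded Laplacians, and let $\omega_{\varphi_j}^n/\omega^n\to\omega_\varphi^n/\omega^n$ in $L^1$. Then $f_{\varphi_j}\to f_\varphi$ in $L^1(\omega_\varphi^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path is convex in $t$, and $\inf_t(\varphi^\tau_t-t\tau')=\env(0,\varphi^\tau-T\tau')$ for every $\tau'$. Indeed, both sides equal $\varphi^{\tau+\tau'}$ if $\tau'\le0$, and $\varphi^\tau-T\tau'$ otherwise. By Legendre duality the path is a geodesic. Its initial velocity is $-(\tau-\dot\varphi_0)_+$, which gives the last formula in (1). The rest of (1) is in \cite{Dar}.

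Since $\{\varphi^\tau=\varphi-T\tau\}=\{f_\varphi\le\tau\}$, (2) is the formula for the Monge--Amp\`ere measure of a rooftop envelope \cite{Dar}. In (3) the geodesics converge uniformly, so $\liminf f_{\varphi_j}\ge f_\varphi$ by convexity. The integrals converge by (1), and the claim follows.
\end{proof}

We use the non-Archimedean formalism of \cite{BHJ,BJ22,BJ23}. A test configuration defines a psh function $\phi\in\mathcal H^{\NA}$ on the Berkovich space of $M$. The measure $\MA(\phi)$ has mass $V$. The log discrepancy $A\ge0$ is lower semicontinuous and vanishes at the trivial valuation, which carries $\MA(0)$. Put
\[
\Ent(\phi)=\int A\,\MA(\phi),\qquad \cM^{\NA}=\Ent+R^{\NA}.
\]
The Ricci energy $R^{\NA}$ and the energy $E^{\NA}$ are strongly continuous and bounded by $C\sup|\phi|$. If the central fiber is reduced, the total weight is
\[
\frac1{n!}\Bigl(E^{\NA}(\phi)k^{n+1}-\frac12\cM^{\NA}(\phi)k^n\Bigr)+O(k^{n-1}).
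\]

For a bounded psh function $\phi$, let $\phi^\tau=\env(0,\phi-\tau)$. If $\inf\phi>0$, define
\begin{align*}
\cS(\phi)&=2\pi n(n+1)\int_0^\infty\cM^{\NA}(\phi^\tau)\tau^{-n-2}\,d\tau,\\
\cV(\phi)&=-(n+1)(n+2)\int_0^\infty E^{\NA}(\phi^\tau)\tau^{-n-3}\,d\tau.
\end{align*}
If $\phi$ is continuous, then
\begin{equation}\label{eq:rooftop}
\MA(\phi^\tau)\le\MA(\phi)+\MA(0).
\end{equation}
Indeed, $\MA(\phi^\tau)$ is carried by the contact set. Also $1_{\{\psi=\psi'\}}\MA(\psi)\le\MA(\psi')$ whenever $\psi\le\psi'$, by locality applied to $\max(\psi+\eps,\psi')$. It follows that $\Ent(\phi^\tau)$ is monotone in $\tau$.

Suppose that $\phi$ comes from $\cX$ with reduced central fiber, and let $\tau$ be rational. Then $\phi^\tau$ comes from the filtration with weights $\min(w_{k,i}-k\tau,0)$. Its Rees algebra is the part of that of $\cX$ lying in a rational half-plane of bidegrees, so it is finitely generated. Its central fiber is reduced, because the weight of the $j$-th power of a section is still $j$ times the weight of the section. Thus $e(\tau)=-E^{\NA}(\phi^\tau)$ and $m(\tau)=\cM^{\NA}(\phi^\tau)$. These formulae extend $e$ and $m$ to real $\tau$, continuously off a countable set, and
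\[
\EH(\cX)=\cS(\phi)/\cV(\phi)^{n/(n+1)}.
\]
This quotient is invariant under base change. So $\sigma^{\alg}$ is its infimum over all positive $\phi\in\mathcal H^{\NA}$.

Maximal geodesic rays $\ell$ from $0$ correspond, monotonically and homeomorphically, to psh functions $\phi$ of finite energy, and $E(\ell_t)=tE^{\NA}(\phi)$ \cite{BBJ}. We parametrize rays by $t=-(2\pi)^{-1}\log|z|^2$, where $z$ is the coordinate on the base of a test configuration. If $\ell$ corresponds to a bounded $\phi$, then $\ell^\tau$ corresponds to $\phi^\tau$. Indeed, $\ell^\tau$ lies below the ray of $\phi^\tau$ by maximality, and that ray lies below both $0$ and $\ell_t-t\tau$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.7]{Li}}]\label{thm:Li}
A geodesic ray $\ell$ with $\lim\cM(\ell_t)/t<\infty$ is maximal, and its potential satisfies $2\pi\cM^{\NA}(\phi)\le\lim\cM(\ell_t)/t$. Equality holds for the ray of any $\phi\in\mathcal H^{\NA}$.
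\end{theorem}

\begin{theorem}[{\cite[Corollary A and the comment following it]{Tru}}]\label{thm:Tru}
Let $\psi$ be the psh envelope of a model function. Let $\psi_k\in\mathcal H^{\NA}$ be obtained by blowing up the base ideal of the $k$-th power of the model. Then $\psi_k\to\psi$ strongly and $\Ent(\psi_k)\to\Ent(\psi)$, as $k\to\infty$ through sufficiently divisible integers.
\end{theorem}

\section{Inequalities along geodesics}\label{sec:geodesic}

Fix $\varphi\in\cK$, $T>0$, and $B\ge2$ with $-B\omega/2\le\Ric\le B\omega/2$. By \cite{Chen,Blo}, for each $\eps>0$ there is a smooth path $\Phi_t\in\cK$ from $0$ to $\varphi$, the \emph{$\eps$-geodesic}, such that
\[
\rho\,\omega_t^n=\eps\,\omega^n,\qquad\text{where }\omega_t=\omega_{\Phi_t},\quad f=\dot\Phi,\quad\rho=\ddot\Phi-|\del f|^2.
\]
As $\eps\to0$, the complex Hessian of $\Phi$ stays bounded and $\Phi$ tends to the geodesic in $C^1$. In this section, geometric quantities at time $t$ refer to $\omega_t$, and $o(1)$ refers to $\eps\to0$.

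Write $t=z+\bar z$. The form $\Omega=\omega+i\del\bar\del\Phi$ is K\"ahler on the product of $M$ with a strip, and its Ricci form is $\Ric$. Put
\[
\cL=\rho\Delta_\Omega,\quad\Gamma(y,y')=\rho\ip{\del y}{\del y'}_\Omega,\quad
Dy=\dot y-\ip{\del f}{\del y},\quad\widehat\varpi=\rho\tr_\Omega\varpi,
\]
and $\Gamma(y)=\Gamma(y,y)$. Thus $\widehat\varpi=\ip{\varpi}{i\del f\wedge\bar\del f}+\rho\tr\varpi$. The Stokes formula gives
\begin{equation}\label{eq:stokes}
\frac d{dt}\int y=\int Dy,\qquad\frac d{dt}\int y'Dy=\int\bigl(y'\cL y+\Gamma(y',y)\bigr).
\end{equation}
The $\Omega$-gradient of $f$ is $\del/\del z$. Differentiating the equation in $t$ as well, we have
\begin{equation}\label{eq:identities}
\cL f=0,\qquad Df=\rho,\qquad\Gamma(f,y)=\rho\dot y,\qquad\cL\Phi=(n+1)\rho-\widehat\omega.
\end{equation}

The holomorphic form $dz$ has squared norm $1/\rho=e^F/\eps$. The Bochner inequality therefore gives $\cL F\ge\widehat{\Ric}-\rho\tr\Ric$. The last term need not be small where $F$ is very negative. As in \cite{BB,CLP}, we replace $F$ by a regularized maximum of $F$ and $-B\Phi-C_\varphi$. Here $C_\varphi$ is independent of $\eps$ and so large that nothing changes near $t=0,T$. Wherever the old $F$ contributes to this maximum, $\rho=O(\eps)$. Note also that $\int\rho=\eps V$ and $\int\tr\omega=nV$. Hence the new $F$ and
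\[
H=F-B\Phi
\]
are bounded independently of $\eps$, and
\begin{equation}\label{eq:subharmonic}
\cL F\gtrsim\widehat{\Ric},\qquad\cL H\gtrsim0.
\end{equation}
The sign $\gtrsim$ allows an error whose $L^1(\omega_t^n\,dt)$-norm is $o(1)$.

A \emph{weight} is a non-increasing, piecewise smooth $C^1$ function $a$ on an interval containing the values of $f$. We write $v=-a'$. Let $y$ be smooth and bounded independently of $\eps$, and put $Z(t)=\int v(f)y$. Then
\begin{equation}\label{eq:Z}
Z'=\int v(f)Dy+o(1),\qquad Z'(t_2)-Z'(t_1)=\int_{t_1}^{t_2}\!\!\int v(f)\cL y+o(1),
\end{equation}
uniformly in time. Indeed, by \eqref{eq:stokes} and \eqref{eq:identities}, the remaining part of $Z''$ is
\[
\eps\int\bigl(2\del_t(v'(f)y)-y\,\del_t(v'(f))\bigr)\omega^n.
\]
Its time integral is $O(\eps)$ because $f$ increases in $t$. The bound involves only the supremum and the total variation of $v'$, so corners of $v$ are allowed.

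\begin{lemma}\label{lem:basic}
Let $a$ be a weight and $\Lambda\ge0$. Let $\Xi$ be smooth, convex, and non-decreasing, and put $\chi=\Xi'$ and $\chi_1=\chi+\chi'$. Then at $t=T$,
\begin{multline*}
\int\bigl(-a\chi_1\Delta H+a''\chi|\del f|^2-a\chi_1'|\del H|^2-(Bf+\Lambda)v\chi\bigr)\\
\ge\frac1T\int v\,\bigl(\Xi(H)-\Xi(\Lambda T)\bigr)-o(1).
\end{multline*}
Here $a,v$ are evaluated at $f$, and $\chi,\chi_1$ at $H$.
\end{lemma}

\begin{proof}
The function $y=\Xi(H+\Lambda(T-t))$ satisfies $\cL y\gtrsim0$. By \eqref{eq:Z}, $Z'(T)\ge(Z(T)-Z(0))/T-o(1)$. This gives the right-hand side, because $H=0$ at $t=0$ and $\int v(f)$ is constant up to $o(1)$. For the left-hand side, insert
\begin{equation}\label{eq:DH}
DH=\Delta f-\ip{\del f}{\del H}-Bf\qquad(t=0,T)
\end{equation}
into $\int v\chi(DH-\Lambda)$ and integrate by parts twice.
\end{proof}

For $\nu>0$, let $a_\nu$ be the weight that equals $\tau^{-n}$ on $[\nu,\infty)$ and is affine on $(-\infty,\nu]$. Put
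\[
W(t)=\int\bigl(Sa_\nu(f)+a_\nu''(f)|\del f|^2\bigr),\qquad
\cS_T(\varphi)=\frac{n(n+1)}T\int_\nu^\infty\cM(\varphi^\tau)\tau^{-n-2}\,d\tau.
\]

\begin{lemma}\label{lem:action}
We have $W(0)-o(1)\le\cS_T(\varphi)\le W(T)+o(1)$.
\end{lemma}

\begin{proof}
Take $a=a_\nu$, $Z=\int v(f)F$, and $Y=\int a(f)\tr\Ric$. Integration by parts gives $Y'=-\int v(f)\widehat{\Ric}$. By \eqref{eq:subharmonic} and \eqref{eq:Z}, $Z'+Y$ is non-decreasing up to $o(1)$. At both ends it equals $W+o(1)$, since there $DF=\Delta f-\ip{\del f}{\del F}$. As $Z(0)=0$, it remains to show that $Z(T)+\int_0^TY\,dt\to T\cS_T(\varphi)$.

We have $a(x)=\int a''(\tau)(\tau-x)_+\,d\tau$. By Lemma~\ref{lem:velocity}(2), the entropy part of $T\cS_T(\varphi)$ is therefore
\begin{equation}\label{eq:entropy}
\int v(f_\varphi)F=\lim_{\eps\to0}Z(T).
\end{equation}
Next, $\psi_t=\inf_{s\le t}(\Phi_s-s\tau)$ is $\omega$-psh by Kiselman's principle. Its time derivative is $-(\tau-f)_+$, and it equals $\Phi_t-t\tau$ on the open set $\{f<\tau\}$. Hence
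\[
\int_0^T\!\!\int(\tau-f)_+\tr\Ric=-E^{\Ric}(\psi_T)\longrightarrow-E^{\Ric}(\varphi^\tau),
\]
uniformly in $\tau$. Integrating against $a''(\tau)\,d\tau$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\sigma(M,L)\le\sigma^{\alg}(M,L)$.
\end{proposition}

\begin{proof}
Since $\omega$ is arbitrary, it suffices to bound $\lambda(X_0)$. Let $\ell$ be the ray of a positive test configuration $\phi$. Then $\ell_1$ has bounded Laplacian \cite{CTW}, and $\ell_1>\nu$ for some $\nu>0$. Take $T=1$. For $\varphi\in\cK$ with $\varphi>\nu$, Lemma~\ref{lem:action} and \eqref{eq:yamabe} with $g=\dot\Phi_0$ give
\[
\lambda(X_0)\Bigl(\int f_\varphi^{-n-1}\Bigr)^{n/(n+1)}\le\cS_1(\varphi).
\]
Using local convolutions, we approximate $\ell_1$ by such $\varphi$ in the sense of Lemma~\ref{lem:velocity}(3). By \eqref{eq:entropy}, the inequality persists for $\varphi=\ell_1$. The integral on the left is then $\cV(\phi)$. Convexity and Theorem~\ref{thm:Li} give $\cM(\ell_1^\tau)\le2\pi m(\tau)$ for rational $\tau$. By lower semicontinuity this holds for almost every $\tau$. So $\cS_1(\ell_1)\le\cS(\phi)$.
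\end{proof}

\section{A smoothed equation}\label{sec:equation}

We call a constant \emph{universal} if it depends only on $(M,\omega)$. Put $C_0=\max|S(\omega)|$. Universal constants $B\ge2C_0+2$, $N_0$, and $C_1\ge2$ are fixed in the proof of Proposition~\ref{prop:existence}. Take
\[
0\le\delta\le1,\qquad0<\gamma\le1,\qquad0<\nu\le\frac\gamma{(n+2)B}.
\]
We also use parameters $T\ge3$ and $K\ge1$. A constant $C$ may depend on $\delta,\gamma,\nu$, but not on $T$ or $K$. A constant $C_T$ may also depend on $T$. Define
\[
\beta(\tau)=\delta-\frac\gamma{\max(\tau,\nu)}+B\min\bigl((\tau-1)_+,1\bigr).
\]
This bounded function satisfies
\begin{equation}\label{eq:beta}
\beta\le2B,\qquad\beta\le-(n+1)B\ \text{ on }(-\infty,0],\qquad\tau\beta(\tau)\ge(B-1)|\tau|-3B.
\end{equation}

We would like to solve $S=U_{\bar f}+\beta(f)$ with $f=f_\varphi$, where $\bar f=\max(f,\nu)$. We modify $\bar f$ in two ways. First, we reduce its oscillation where $H=F-B\varphi$ is large, which will prevent the volume form from concentrating. Set
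\[
\varsigma_*=n(C_1+1),\qquad A_0=C_1+\varsigma_*+2,\qquad\Lambda=2(n+2)BA_0+1,\qquad x=H/T-\Lambda.
\]
Let $\varsigma=\varsigma(x)$ be a fixed smooth non-decreasing function, equal to $0$ for $x\le1$ and to $\varsigma_*$ for $x\ge2$. Put
\[
\vartheta=\frac\nu{\nu+\varsigma},\qquad G(f)=\vartheta\,(\bar f+\varsigma)=\nu+\vartheta\,(\bar f-\nu).
\]
Second, we smooth. Let $\Pi$ be the heat operator of $\omega$ at a small positive time, and define $u$, $g$, $h$, and $U$ by
\[
\Delta u=K\bigl(u-\Pi[G(f_\varphi)^{-n/2}]\bigr),\qquad g=u^{-2/n},\qquad h=\nu+\frac{g-\nu}\vartheta,\qquad U=U_g.
\]
The maximum principle gives $\nu\le g\le\max(\sup f_\varphi,\nu)$. The equation we solve is
\begin{equation}\label{eq:main}
S=U+\Pi\beta(f_\varphi).
\end{equation}

These definitions make sense on $\cU=\{\varphi\in C^3(M)\mid\omega_\varphi>0\}$. Fix $T$ and $K$, and let $\varphi\in\cK$ range in a compact subset of $\cU$. Let $f$ be either $f_\varphi$ or the terminal velocity of an $\eps$-geodesic. From now on, $o(1)$ denotes a quantity that is as small as we wish once $\Pi$ is close to the identity and then $\eps$ is small.

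By Lemma~\ref{lem:velocity}(3), in every $L^p$ with $p<\infty$,
\[
\Pi\beta(f_\varphi)=\beta(f)+o(1),\qquad U=(4+4/n)K\bigl(1-G(f)^{-n/2}/u\bigr)+o(1).
\]
The main term of $U$ has the sign of $\bar f-h$. Its product with $f-h$ is also non-negative, since $h\ge\nu$. Therefore
\begin{equation}\label{eq:sign}
\int U\,\Psi(\cdot,f)\ge\int U\,\Psi(\cdot,h)-o(1),
\end{equation}
and likewise with $\bar f$ in place of $f$. Here $\Psi\colon M\times\mathbb R\to\mathbb R$ is non-decreasing in its second variable and locally bounded independently of $\Pi$ and $\eps$. We also record that, when $g\le C_1$,
\begin{equation}\label{eq:h}
\ip{\del h}{\del\log g}\ge-C|\del\vartheta||\del\log g|.
\end{equation}

We need the following estimate.

\begin{theorem}[{\cite[Theorem 1.2]{CC}}]\label{thm:CC}
Let $\varphi\in\cK$ satisfy $S=\tr\varpi+s$, where $\varpi$ is a smooth closed $(1,1)$-form. For $p<\infty$, the norms $\|\varphi-\sup\varphi\|_{W^{4,p}}$ and $\|F\|_{L^\infty}$ are bounded in terms of $\omega$, $p$, $\max|\varpi|_\omega$, $\max|s|$, and an upper bound for $\int F$.
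\end{theorem}

\begin{proposition}\label{prop:existence}
Let $T$ be large in terms of $\delta,\gamma,\nu$. For every $K$ and all $\Pi$ close enough to the identity, \eqref{eq:main} has a solution $\varphi\in\cK$ with $\int|f_\varphi|\le N_0$, $\varphi\le(C_1-1)T$, and
\begin{equation}\label{eq:energy}
\|\del\log g\|\le C,\qquad\int_{\{0<x<3\}}|\del H|^2\le CT,\qquad\|\del\vartheta\|^2\le C/T.
\end{equation}
For fixed $T$ and $K$, these solutions lie in a compact subset of $\cU$ that is independent of $\Pi$.
\end{proposition}

\begin{proof}
Put $\alpha=\Ric+B\omega>0$ and $s=U+\Pi\beta(f_\varphi)$. Write $f=f_\varphi$ and $N=\int|f|$. An underline denotes the mean with respect to $\omega_\varphi^n$. For $\varphi\in\cU$ and $r\in[0,1]$, solve successively
\[
-\Delta y=s-\underline s+\underline S+nB-\tr\alpha,\qquad\omega_\psi^n=e^{B\psi+ry+c}\omega^n.
\]
The second equation is solvable by the Aubin--Yau theorem. We choose the constant $c$ so that $E(\psi)=rTV(\underline f+\underline S-\underline s)$. By Lemma~\ref{lem:velocity}(3) and the Schauder estimates, $(r,\varphi)\mapsto\psi$ is continuous and compact on bounded subsets of $\cU$ on which $\omega_\varphi$ is uniformly positive. For $r=0$ it is the zero map. Its fixed points are smooth and satisfy the equivalent equations
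\begin{align}
S&=rs+(1-r)(\tr\alpha-nB+\underline f),\label{eq:homS}\\
-\Delta H&=r(s+nB-\tr\alpha)+(1-r)\underline f.\label{eq:homH}
\end{align}

Consider fixed points with $N\le N_0$. Since $d_1(0,\varphi)=TN$, we have $\varphi\le(C_1-1)T$, with $C_1$ determined by $N_0$. Hence $\nu\le g\le C_1$ and $|s|\le CK$. Convexity of $E^\alpha$ gives $\int f\tr\alpha\ge-CN$. So \eqref{eq:subslope} and \eqref{eq:homS} bound $\int F$ in terms of $T$ and $K$. By Theorem~\ref{thm:CC}, these fixed points lie in a compact subset of $\cU$ independent of $r$ and $\Pi$.

Integrating \eqref{eq:homH} and using \eqref{eq:ibp} gives $r\|\del\log g\|^2\le C$. Testing \eqref{eq:homH} with $\zeta=\min(x_+,3)$ gives
\[
T\|\del\zeta\|^2\le r\int\zeta U+C\le C+C\|\del\zeta\|.
\]
This proves the last two bounds in \eqref{eq:energy} for every $r$.

It remains to choose $N_0$ so that $N=N_0$ cannot occur. By \eqref{eq:sign}, \eqref{eq:ibp}, and \eqref{eq:h},
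\[
r\int Uf\ge r\int Uh-o(1)\ge-CT^{-1/2}-o(1).
\]
For large $T$, \eqref{eq:beta} therefore gives $r\int sf\ge r(C_0+1)N-3BV-1$. Next write $\alpha=(\Ric+B\omega/2)+B\omega/2$. Convexity of the two corresponding energies gives
\[
\int f\,(\tr\alpha-nB+\underline f)\ge-C_0N+\frac B{2T}\mathcal J(\varphi)+V\underline f^2.
\]
We have $\mathcal J(\varphi)/T\ge c'\int|f-\underline f|-1/c'$ with a universal $c'>0$. Fix $B$ so large that the right-hand side above is at least $(C_0+1)N$ minus a universal constant. Then \eqref{eq:subslope} and \eqref{eq:homS} give
\[
C_0N\ge\int Sf\ge(C_0+1)N-C',
\]
where $C'$ is universal and does not depend on $N_0$. Take $N_0=C'+1$.

The Leray--Schauder degree now applies on the intersection of $\{N<N_0\}$ with a suitable bounded neighborhood of the compact set found above. It equals $1$ at $r=0$, so there is a fixed point at $r=1$.
\end{proof}

From now on $\varphi$ is such a solution, and $f$ is the velocity of its $\eps$-geodesic, taken at $t=T$ unless stated otherwise. Thus $f\le C_1$, and
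\begin{equation}\label{eq:H}
-\Delta H=U+\Pi\beta(f_\varphi)+nB-\tr\alpha.
\end{equation}
We shall use Lemma~\ref{lem:basic} for only finitely many pairs $(a,\Xi)$. For each $(T,K)$ we choose $\Pi$, and then $\eps$, so that $\eps$ and all the errors introduced so far are at most $1/K$.

Call a weight $a\ge0$ on $(-\infty,C_1]$ \emph{admissible} if $a\le A_0v$ on $[0,C_1]$ and $a(\tau)\ge|\tau|v(\tau)$ for $\tau<0$. For such a weight, \eqref{eq:beta} gives
\[
a\chi_1(\beta(f)+nB)-Bfv\chi\le\tfrac12(\Lambda-1)v\chi_1.
\]
If $\Xi$ vanishes on $(-\infty,\Lambda T]$, Lemma~\ref{lem:basic} and \eqref{eq:H} thus yield
\begin{equation}\label{eq:weighted}
\int\Bigl(a\chi_1'|\del H|^2+v\bigl(\Lambda\chi-\tfrac12(\Lambda-1)\chi_1\bigr)\Bigr)
\le\int\bigl(a\chi_1U+a''\chi|\del f|^2\bigr)+o(1).
\end{equation}

\begin{lemma}\label{lem:tail}
There are a universal constant $C_2$ and $b\in(0,1]$, independent of $T$ and $K$, such that
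\[
\int e^{(1+b)F}\omega^n\le Ce^{bC_2T},\qquad
\int_{\{H\ge(\Lambda+2)T+C\}}e^{bH}|\del H|^2\le C_T.
\]
\end{lemma}

\begin{proof}
Take $a(\tau)=C_1+1-\tau\ge1$ and $\chi(H)=\chi_0\bigl(b(H-(\Lambda+2)T)\bigr)$. Here $\chi_0$ is smooth and convex, vanishes on $(-\infty,0]$, and is the exponential function near $+\infty$. Then $\chi_1\le2\chi+C$ and $0\le\chi_1'\le b\chi_1+C$.

On the support of $\chi$, the function $\vartheta$ is a constant at most $\nu/\varsigma_*$. There $\del h=(g/\vartheta)\del\log g$ and $g/\vartheta\ge n(C_1+1)$. By \eqref{eq:sign} and \eqref{eq:ibp}, up to $o(1)$,
\begin{align*}
\int a(f)\chi_1U&\le\int\chi_1\Bigl(n(n+1)a(h)-2(n+1)\frac g\vartheta\Bigr)|\del\log g|^2\\
&\qquad+2(n+1)\int a(h)\chi_1'\ip{\del H}{\del\log g}\\
&\le\int\Bigl((C'\chi_1'-\chi_1)|\del\log g|^2+\frac12\chi_1'|\del H|^2\Bigr).
\end{align*}
The constant $C'\ge1$ is independent of $b$, $T$, and $K$. Choose $b=1/C'$. Then \eqref{eq:weighted} and \eqref{eq:energy} give $\int(\chi+\frac12\chi_1'|\del H|^2)\le C$. Both claims follow, since $F\le H+BC_1T$.
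\end{proof}

The next lemma will eventually remove the cutoff at $\nu$. It is essential that $C_3$ does not depend on $\nu$.

\begin{lemma}\label{lem:min}
Let $\mu(\tau)=\int_{\{f_\varphi\le\tau\}}\omega_\varphi^n$. There is a universal constant $C_3$ such that, whenever $\mu(\tau)<V$,
\[
\min\varphi/T\ge\tau-C_3\,\mu(\tau)^{1/n}-C/T.
\]
\end{lemma}

\begin{proof}
If $\mu(\tau)=0$, then $\varphi^\tau=0$ by Lemma~\ref{lem:velocity}(2), and we are done. Otherwise put $\kappa=(\mu(\tau)/V)^{1/n}\in(0,1)$. By \cite{Kol98} there is a continuous $\omega$-psh function $\psi$ with $\max\psi=0$ and
\[
\kappa^n\omega_\psi^n=1_{\{f_\varphi\le\tau\}}\omega_\varphi^n.
\]
On the open set $\{\varphi^\tau<\kappa\psi\}$ we have $\omega_{\varphi^\tau}^n=\kappa^n\omega_\psi^n\le\omega_{\kappa\psi}^n-(1-\kappa)^n\omega^n$. By the comparison principle, this set is empty.

For $t>0$, on $\Sigma=\{f_\varphi\le\tau-t\}$ we thus have $\kappa\psi\le\varphi-T\tau\le-tT$. By uniform exponential integrability of $\omega$-psh functions, $\int_\Sigma\omega^n\le Ce^{-c'tT/\kappa}$ with a universal $c'>0$. The H\"older inequality and Lemma~\ref{lem:tail} give
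\[
\int_\Sigma e^{(1+b/2)F}\omega^n\le C\exp\bigl(bT(C_2-c't/(4\kappa))\bigr).
\]
Choose $t=4C_2\kappa/c'$. By Lemma~\ref{lem:velocity}(2), the density of $\omega^n_{\varphi^{\tau-t}}$ is then bounded in $L^{1+b/2}$ by $C$. Also $\max\varphi^{\tau-t}=0$, because $\mu(\tau-t)<V$. Ko\l odziej's estimate \cite{Kol98} yields $\varphi-T(\tau-t)\ge\varphi^{\tau-t}\ge-C$.
\end{proof}

\begin{lemma}\label{lem:bounds}
We have $|\dot\Phi|\le C$ on $M\times[0,T]$. At $t=T$ we have
\[
\|\del f\|\le C,\qquad H\ge-C_T,\qquad\int(1+H^2)|\del H|^2\le C_T.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:min} with $\tau=-2N_0/V$ gives $|\varphi|\le CT$, and hence the first claim.

Apply Lemma~\ref{lem:basic} with $\Xi(H)=H$, with $0$ in place of $\Lambda$, and with a positive weight satisfying $a''=-1$. Its right-hand side is at least $-C$, because $Fe^F\ge-1$. So
\[
\|\del f\|^2\le C+\int a(f)U\le C+C\|\del f\|.
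\]

By \eqref{eq:main}, $\Delta(F+B\varphi-2(n+1)\log g)\le C-\tr\omega$. At a minimum of this function, $\tr\omega\le C$ and so $F\ge-C$. Thus $H\ge-C_T$.

Finally, test \eqref{eq:H} with $\min(H,(\Lambda+2)T+C)+C_T$, as in the proof of \eqref{eq:energy}. This bounds the energy of $H$ below that level. Lemma~\ref{lem:tail} covers the rest.
\end{proof}

\section{Convergence of the conformal factor}\label{sec:convergence}

In this section we show that $g$ is close to $\bar f$ in the Dirichlet norm. We first fix $T$ and let $K\to\infty$ through integers. By Lemma~\ref{lem:tail} and \cite{Kol08}, the solutions $\varphi$ are equicontinuous. After passing to a subsequence they converge uniformly, and so do the paths $\Phi$. We do not know that the metrics $\omega_\varphi$ are uniformly equivalent, but the following is enough.

\begin{lemma}\label{lem:trace}
As $R\to\infty$, $\int_{\{\tr\omega>R\}}\tr\omega\to0$ uniformly in $K$.
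\end{lemma}

\begin{proof}
Let $Q=\tr_\omega\omega_\varphi$. Take normal coordinates for $\omega$ in which $\omega_\varphi$ is diagonal with eigenvalues $\lambda_i$, and put $\Theta_{ijk}=\varphi_{k\bar ji}-\delta_{jk}\lambda_jQ_i/Q$. The Aubin--Yau computation, with the square term retained, reads
\[
\Delta\log Q\ge\frac{\Delta_\omega F}Q+\frac1Q\sum_{i,j,k}\frac{|\Theta_{ijk}|^2}{\lambda_i\lambda_j}-C\tr\omega.
\]
Since $\sum_j\Theta_{jjk}/\lambda_j=(F-\log Q)_k$, the sum is at least $\frac1n|\del(F-\log Q)|_\omega^2$.

Put $y=\log Q-p\varphi$ and $\zeta=\zeta(y)=\min((y-R')_+,1)$, where $p$ and $R'$ are large. Integration by parts gives
\[
\int\zeta\frac{\Delta_\omega F}Q=-\int\frac1Q\bigl(\zeta'\ip{\del y}{\del F}_\omega+\zeta\ip{\del(F-\log Q)}{\del F}_\omega\bigr).
\]
We also have $\int\zeta\Delta y=-\int\zeta'|\del y|^2$, and $|\cdot|_\omega^2\le Q|\cdot|^2$ on $1$-forms. Completing squares, we obtain
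\[
(p-C)\int\zeta\tr\omega\le np\int\zeta+\frac{n+1}4\|\del F\|^2.
\]
By Lemma~\ref{lem:bounds} and the bound on $\varphi$, $\|\del F\|\le C_T$. For fixed $p$, $\int\zeta\to0$ uniformly as $R'\to\infty$, because $\int Q\,\omega^n=nV$ and $e^F$ is bounded in $L^{1+b}$. So $\int\zeta\tr\omega$ is uniformly small if $p$, and then $R'$, is large. Where $\zeta<1$, the function $\tr\omega\le nQ^{n-1}e^{-F}$ is bounded independently of $K$.
\end{proof}

Let $\lim_K$ denote the limit along a fixed free ultrafilter. Consider sequences $y=(y_K)$ of Lipschitz functions on $M$ with finite \emph{size} $\lim_K(\max|y|+\|\del y\|)$. They carry the Hilbert seminorm $\lim_K\|\del y\|$. Call $y$ \emph{tame} if
\[
\lim_K\Bigl(\Bigl|\int\ip{\del z}{\del y}\Bigr|+\int|z||\del y|^2\Bigr)\longrightarrow0
\quad\text{as}\quad\lim_K\int|z|\to0,
\]
uniformly for $z$ of bounded size. By the Cauchy--Schwarz inequality, the tame sequences form a closed linear subspace, and a Cauchy sequence of tame elements is uniformly tame.

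A fixed smooth function $y'$ is tame by Lemma~\ref{lem:trace}, because $|\Delta y'|+|\del y'|^2\le C\tr\omega$. If $y$ and $y'$ are $\omega$-psh, then
\[
\|\del(y-y')\|^2=n\int(y-y')(\omega_{y'}-\omega_y)\wedge\omega_\varphi^{n-1}\le2nV\max|y-y'|.
\]
A continuous $\omega$-psh function is a uniform limit of smooth ones. So every uniformly convergent sequence of Lipschitz $\omega$-psh functions is tame.

\begin{proposition}\label{prop:defect}
We have
\[
\lim_K\Bigl\|\del\log g-\frac{\del\bar f}{\bar f+\varsigma}\Bigr\|\le CT^{-1/4}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: tame minorants of $f$.}
For $0<s\le1$ and $t\in[T-1,T]$, put $f_s=(\Phi_t-\Phi_{t-s})/s\le f$. A time translate of $\Omega$ is positive, so \eqref{eq:identities} gives
\begin{equation}\label{eq:fs}
\cL(f-f_s)\ge-(n+1)\rho/s.
\end{equation}
For $\eps\le s$, the bounded function $t\mapsto\int(f-f_s)$ thus has second derivative at least $-C$. Its derivative at $T$ is therefore at least $-C$. By convexity, $\dot f_s\ge(f-f_s)/s$. So \eqref{eq:stokes} gives, at $t=T$,
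\[
\frac1s\int(f-f_s)\le C+\int\ip{\del f}{\del f_s}.
\]
On the other hand, $\int f$ increases in $t$, and the explicit formula for $E$ gives
\[
s\int f\ge E(\Phi_T)-E(\Phi_{T-s})\ge s\int f_s+\frac{s^2}{n+1}\|\del f_s\|^2.
\]
Since $\|\del f\|\le C$, these two inequalities imply
\[
\|\del f_s\|\le C,\qquad\int(f-f_s)\le Cs.
\]
Each $f_s$, taken at $t=T$, is tame. By Mazur's lemma there are finite convex combinations $\hat f_j$ of the $f_s$ with $s\le1/j$ that form a Cauchy sequence. Their coefficients do not depend on $K$. In the rest of this proof, $o$ denotes a quantity with $\lim_j\lim_Ko=0$.

\emph{Step 2: testing $DH$.}
Put $\eta=f-\hat f_j\ge0$ and $\tilde\eta=(\eta-C(T-t))_+$, with $C$ so large that $\tilde\eta=0$ at $t=T-1$. At $t=T$ we have $D\eta\le\rho+\ip{\del f}{\del\hat f_j}$. By \eqref{eq:stokes}, \eqref{eq:fs}, and uniform tameness,
\[
\int_{T-1}^T\!\int\Gamma(\tilde\eta)\le\int\eta\,(D\eta+C)+o\le\|\del f\|\,\|\eta\,\del\hat f_j\|+o=o.
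\]
The integral of $\Gamma(f)=\rho\dot f$ is $O(\eps)$. Hence $z=\min(\tilde\eta,(f-\nu)_+)$ also satisfies $\iint\Gamma(z)=o$.

Let $\tilde H\ge0$ be a smooth convex non-decreasing function of $H$ that has slope $1$ on $[-C_T,\infty)$. Then $\cL\tilde H\gtrsim0$. By \eqref{eq:stokes}, \eqref{eq:DH}, and Lemma~\ref{lem:bounds},
\[
\int_0^T\!\!\int\Gamma(\tilde H)\le\Bigl[\int\tilde H\,DH\Bigr]_0^T+o(1)
\le C_T-\int(1+\tilde H)\ip{\del f}{\del H}\le C_T.
\]
Here we used that $H=0$ at $t=0$. At $t=T$ we have $z=\bar f-\max(\hat f_j,\nu)$. Applying \eqref{eq:stokes} and the Cauchy--Schwarz inequality, we find
\[
\int\bigl(\bar f-\max(\hat f_j,\nu)\bigr)DH=\int_{T-1}^T\!\int\bigl(z\,\cL\tilde H+\Gamma(z,\tilde H)\bigr)\ge-o.
\]

We can write $\hat f_j=p(\varphi-\psi)$ with a constant $p>0$ and uniformly convergent $\omega$-psh functions $\psi$. So $\max(\hat f_j,\nu)=p(\max(\varphi,\psi+\nu/p)-\psi)$ is tame. Apply Mazur's lemma to these functions. We obtain a uniformly tame family $y_j$ of bounded size such that $\xi=\bar f-y_j$ satisfies
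\begin{equation}\label{eq:xi}
\xi\ge0,\qquad\xi=0\ \text{ on }\{f\le\nu\},\qquad\int\xi=o,\qquad\int\xi\,DH\ge-o.
\end{equation}

\emph{Step 3: the energy of $\xi$.}
Insert \eqref{eq:DH} into \eqref{eq:xi} and integrate by parts. On $\{\xi>0\}$ we have $\del f=\del\xi+\del y_j$. The terms containing $\del y_j$ are $o$, by tameness and the bound $\|\del H\|\le C_T$. Hence
\[
\|\del\xi\|^2-\frac12\int\xi^2\Delta H\le o.
\]
By \eqref{eq:H} and Lemma~\ref{lem:trace}, we may replace $-\Delta H$ by $U$ here.

Testing the equation for $u$ with $u-G(f)^{-n/2}$ gives $K\|u-G(f)^{-n/2}\|^2\le C$. So $\lim_K\|h-\bar f\|=0$, and $\zeta=(h-y_j)_+$ satisfies $\int\zeta=o$. Now use \eqref{eq:sign} with $\Psi=(\tau-y_j)_+^2$, followed by \eqref{eq:ibp} and \eqref{eq:h}:
\[
\int\xi^2U\ge\int\zeta^2U-o\ge4(n+1)\int\zeta\ip{\del h-\del y_j}{\del\log g}-o\ge-C\|\del\vartheta\|-o.
\]
Therefore $\|\del\xi\|^2\le CT^{-1/2}+o$.

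\emph{Step 4: comparison with $g$.}
Put $d=g-G(f)=\vartheta(h-\bar f)$, so that $\lim_K\|d\|=0$. By \eqref{eq:sign}, $\int Uud\le o$. Integrating by parts, we get
\[
\int g^{-n/2-1}\ip{\del g}{\del d}\le o.
\]
We have $\del g=\del d+\vartheta\,\del y_j+\vartheta\,\del\xi+(\bar f-\nu)\del\vartheta$. The function $\varrho=\vartheta g^{-n/2-1}$ has bounded size, so tameness gives
\[
\int\varrho\ip{\del y_j}{\del d}=\int\ip{\del y_j}{\del(\varrho d)}-\int d\,\ip{\del y_j}{\del\varrho}=o.
\]
Consequently $\|\del d\|\le C(\|\del\xi\|+\|\del\vartheta\|)+o$. Tameness also gives $\|d\,\del\bar f\|\le C\|\del\xi\|+o$. The proposition now follows from
\[
\del\log g-\frac{\del\bar f}{\bar f+\varsigma}
=\frac1g\Bigl(\del d+(\bar f-\nu)\del\vartheta-\frac{d\,\del\bar f}{\bar f+\varsigma}\Bigr).\qedhere
\]
\end{proof}

For each large integer $T$ we fix $K\ge T$ for which the norm in Proposition~\ref{prop:defect} is at most $CT^{-1/4}$. From now on, $o(1)$ refers to $T\to\infty$. It remains to show that the modification by $\varsigma$ has no effect in the limit.

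\begin{proposition}\label{prop:key}
We have $W(T)=\int a_\nu(f)\beta(f)+o(1)$.
\end{proposition}

\begin{proof}
Let $a$ be a weight that is affine on $(-\infty,\nu]$. Let $\chi=\chi_0(x)$, where $\chi_0$ is smooth, non-decreasing, and locally constant outside $[0,3]$. By \eqref{eq:energy}, $\chi_1=\chi+O(1/T)$ and $\|\del\chi_1\|=o(1)$. So \eqref{eq:ibp} and Proposition~\ref{prop:defect} give
\begin{equation}\label{eq:q}
\int\bigl(a\chi_1U+a''\chi|\del f|^2\bigr)=\int\chi\,q\,|\del\bar f|^2+o(1),
\end{equation}
where
\[
q=a''(f)+\frac{2(n+1)a'(f)}{\bar f+\varsigma}+\frac{n(n+1)a(f)}{(\bar f+\varsigma)^2}.
\]
Suppose that $a(\tau)=(\tau+\varsigma_0)^{-k}$ for $\tau\ge\nu$. At points where $\varsigma=\varsigma_0$ and $f>\nu$,
\begin{equation}\label{eq:window}
q=(k-n)(k-n-1)(f+\varsigma_0)^{-k-2}.
\end{equation}

Put $\mathfrak m=(1+|\del\bar f|^2)\,\omega_\varphi^n$. We claim that $\mathfrak m(\{x\ge1\})\to0$. For $x_0\in[0,2]$, take $\varsigma_0=\varsigma(x_0)$ and $k=n+\frac12$. This weight is admissible. By \eqref{eq:window} there is an integer $J\ge1$, independent of $x_0$ and $T$, such that $q\le-1/C$ where $f>\nu$ and $x_0\le x\le x_0+2/J$.

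Let $\chi_0$ rise from $0$ at $x_0$ to $1$ at $x_0+1/J$. The function $\chi_1'$ is at least $-C/T^2$ and vanishes outside $\{0<x<3\}$. So $\int a\chi_1'|\del H|^2\ge-o(1)$ by \eqref{eq:energy}. Now \eqref{eq:weighted} and \eqref{eq:q} give
\[
\int\chi\,\bigl(v-q|\del\bar f|^2\bigr)\le o(1).
\]
For $x_0=2$, the function $\varsigma$ is constant on the support of $\chi$, and so $\mathfrak m(\{x\ge2+1/J\})\to0$. In general we get
\[
\mathfrak m(\{x\ge x_0+1/J\})\le C\,\mathfrak m(\{x\ge x_0+2/J\})+o(1).
\]
Taking $x_0=2-1/J,\,2-2/J,\dots,0$ proves the claim.

Finally, use \eqref{eq:q} with $a=a_\nu$ and $\chi=1$. By \eqref{eq:window}, $q|\del\bar f|^2$ vanishes on $\{x\le1\}$. So the right-hand side is $o(1)$, and \eqref{eq:main} gives the result.
\end{proof}

\section{Construction of test configurations and proofs of the theorems}\label{sec:proofs}

We first extend the inequality defining $\sigma^{\alg}$ to bounded psh functions. Envelopes involving the log discrepancy, as used below, appear in \cite{BJ25,DZ}.

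\begin{proposition}\label{prop:regularization}
Let $\phi$ be a bounded non-Archimedean psh function with $\inf\phi>0$ and $\Ent(\phi)<\infty$. Then $\cS(\phi)\ge\sigma^{\alg}\,\cV(\phi)^{n/(n+1)}$.
\end{proposition}

\begin{proof}
Let $s>0$ be rational. Choose $\phi'\in\mathcal H^{\NA}$ with $\phi\le\phi'\le\sup\phi+1$ and $\int(\phi'-\phi)\MA(\phi)\le s^2$. Take a dominating simple normal crossing test configuration on which $\phi'$ is determined. Let $A'$ be the model function on it that agrees with $A$ at the valuations given by the components of the central fiber. Then $0\le A'\le A$ \cite{BJ23}.

Put $\psi=\env(\phi'+sA')$, so that $\phi\le\psi\le\sup\phi+1$. The measure $\MA(\psi)$ is carried by those of these valuations at which $\psi=\phi'+sA'$ \cite{BJ22,Li}. By concavity of the energy,
\begin{align*}
s\Ent(\psi)=\int(\psi-\phi')\MA(\psi)&\le E^{\NA}(\psi)-E^{\NA}(\phi)\\
&\le\int(\psi-\phi)\MA(\phi)\le s^2+s\Ent(\phi).
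\end{align*}
As $s\to0$, therefore, $\psi\to\phi$ strongly. By lower semicontinuity, $\Ent(\psi)\to\Ent(\phi)$ as well.

The function $\psi_k$ in Theorem~\ref{thm:Tru} is the largest Fubini--Study function of level $k$ with integer weights below $\psi$. For $k$ sufficiently divisible, it thus dominates any given rational constant below $\inf\phi$. We obtain $\phi_j\in\mathcal H^{\NA}$ with $C^{-1}\le\phi_j\le C$, $\phi_j\to\phi$ strongly, and $\Ent(\phi_j)\to\Ent(\phi)$.

For each $\tau$ we have $\phi_j^\tau\to\phi^\tau$ strongly, as one sees on the corresponding rays. Write
\[
\Ent(\phi_j)=\Ent(\phi_j^\tau)+\int A\,\bigl(\MA(\phi_j)+\MA(0)-\MA(\phi_j^\tau)\bigr).
\]
By \eqref{eq:rooftop}, both terms are integrals of $A$ against weakly convergent positive measures. Both are thus lower semicontinuous, and their sum converges. Hence $\Ent(\phi_j^\tau)\to\Ent(\phi^\tau)$. By dominated convergence, $\cS(\phi_j)\to\cS(\phi)$ and $\cV(\phi_j)\to\cV(\phi)$.
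\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:value} and \ref{thm:sign}]
By Proposition~\ref{prop:upper}, only the existence statements remain. Consider the solutions $\varphi$ selected in Section~\ref{sec:convergence}, as $T\to\infty$.

We first remove the cutoff. There is a universal constant $\kappa_0>0$ with the following property. If $R\ge1$ and $\nu\le\kappa_0/R$, then for large $T$,
\begin{equation}\label{eq:positive}
\int\max(f_\varphi,\nu)^{-n-1}\le R\quad\Longrightarrow\quad\varph\ge\kappa_0T/R.
\end{equation}
Indeed, for $\tau=3\kappa_0/R$ we have $\mu(\tau)^{1/n}\le(3\kappa_0)^{1/n}\tau$, and Lemma~\ref{lem:min} applies.

Lemma~\ref{lem:action} and Proposition~\ref{prop:key} give
\begin{equation}\label{eq:final}
-C_0\int a_\nu(f)-o(1)\le\cS_T(\varphi)\le\int a_\nu(f)\beta(f)+o(1).
\end{equation}
Hence $\int a_\nu(f)(\gamma/\bar f-3B/2)\le o(1)$. Where $\bar f\le\gamma/(3B)$, the integrand is at least $\frac\gamma2\bar f^{-n-1}$. Elsewhere it is bounded in terms of $\gamma$. So the hypothesis of \eqref{eq:positive} holds with an $R$ that depends only on $\gamma$ and $(M,\omega)$. Choosing $\nu<\kappa_0/R$, we obtain $f_\varphi\ge\varphi/T>\nu$.

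By Lemma~\ref{lem:tail}, $\cM(\varphi)\le CT$. The geodesics $\varphi_t$ therefore satisfy $\cM(\varphi_t)\le Ct$ and $\nu t\le\varphi_t\le C_1t$. By compactness and the Arzel\`a--Ascoli theorem, a subsequence converges in $d_1$ to a geodesic ray $\ell$ with the same bounds. By Theorem~\ref{thm:Li}, $\ell$ is maximal, and its potential satisfies $\nu\le\phi\le C_1$ and $\Ent(\phi)<\infty$.

Since $\varphi_t^\tau$ is a geodesic, $\cM(\varphi_t^\tau)/t\le\cM(\varphi^\tau)/T$. Let $T\to\infty$ and then $t\to\infty$. Lower semicontinuity, Fatou's lemma, and Theorem~\ref{thm:Li} give $\cS(\phi)\le\liminf\cS_T(\varphi)$. By Lemma~\ref{lem:velocity}(1),
\[
\int(\tau-f_\varphi)_+=-E(\varphi_1^\tau)\longrightarrow-E^{\NA}(\phi^\tau),
\]
and so $\int f_\varphi^{-n-1}\to\cV$, where $\cV=\cV(\phi)$. Proposition~\ref{prop:regularization}, \eqref{eq:final}, and the H\"older inequality now yield
\begin{equation}\label{eq:master}
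\sigma^{\alg}\,\cV^{n/(n+1)}\le\delta V^{1/(n+1)}\cV^{n/(n+1)}-\gamma\cV+BV.
\end{equation}

Suppose that $\sigma^{\alg}\le0$. Take $\delta=0$ and put $y=\gamma\cV^{1/(n+1)}$. Since $\beta(f_\varphi)\ge-\gamma/f_\varphi$, \eqref{eq:yamabe} and \eqref{eq:main} give $\sigma(M,L)\ge-y$. By \eqref{eq:master},
\[
y\le-\sigma^{\alg}+BV(\gamma/y)^n.
\]
Letting $\gamma\to0$ proves $\sigma(M,L)\ge\sigma^{\alg}$. The last sentence of Theorem~\ref{thm:value} follows from the trivial configuration, together with the Miyaoka--Mori theorem that $c_1(M)\cdot L^{n-1}>0$ forces uniruledness.

Suppose that $\sigma^{\alg}>0$. Choose $\delta\in(0,1]$ with $2\delta V^{1/(n+1)}\le\sigma^{\alg}$. Then \eqref{eq:master} bounds $\cV$ independently of $\gamma$ and $\nu$. For $\nu$ small and $T$ large, \eqref{eq:positive} gives $f_\varphi\ge c$ with $c>0$ independent of $\gamma$. If $\gamma<c\delta$, then
\[
S-U_g=\Pi\beta(f_\varphi)\ge\delta-\gamma/c>0.
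\]
So $g^{-1}\theta_\varphi$ has positive scalar curvature, and $\lambda(X_\varphi)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Put $\bar s=n\,c_1(M)\cdot L^{n-1}/V\le0$. The right-hand side of \eqref{eq:top} is $2\pi\bar sV^{1/(n+1)}$. For a positive test configuration $\phi$, the function $D(\tau)=m(\tau)-\bar s\,e(\tau)$ is a positive multiple of the Donaldson--Futaki invariant of $\phi^\tau$. The measure $e''$ is the Duistermaat--Heckman measure of $\phi$, of mass $V$. We have $\cV=\int\tau^{-n-1}e''$ and
\[
\frac{\cS}{2\pi}=\bar s\int\tau^{-n}e''+n(n+1)\int_0^\infty D(\tau)\tau^{-n-2}\,d\tau.
\]
If $(M,L)$ is K-semistable, then $D\ge0$. The H\"older inequality gives $\EH\ge2\pi\bar sV^{1/(n+1)}$, and Theorem~\ref{thm:value} applies.

Otherwise some $\phi$ with reduced central fiber has negative Donaldson--Futaki invariant \cite{BHJ}. Then $D$ is a negative constant $D_\infty$ for large $\tau$. Replacing $\phi$ by $\phi+c$ with $c\to\infty$ gives
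\[
\EH=2\pi\bar sV^{1/(n+1)}+2\pi nV^{-n/(n+1)}D_\infty c^{-1}+O(c^{-2}).
\]
So \eqref{eq:top} is strict by Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $\cX$ be a positive test configuration of $(M,L)$, and let $\cX'$ be its normalization in $M'\times\mathbb C^*$. After a base change, both central fibers are reduced. The Rees algebra of $\cX'$ is integral over that of $\cX$. This remains true after truncation at a rational $\tau$, because a homogeneous element satisfies a homogeneous monic equation. So the two truncations are related by a finite morphism of degree $d$, and $e'(\tau)=d\,e(\tau)$, where primes refer to $\cX'$.

On a compactified truncation with polarization $\bar{\cL}$, we have $m(\tau)=K_{\bar\cX/\mathbb P^1}\cdot\bar{\cL}^n$ \cite{BHJ}. Hence $m'(\tau)=d\,m(\tau)+\bar R\cdot(\pi^*\bar{\cL})^n$, where $\bar R$ is the closure of the ramification divisor. The last number is a positive multiple of the leading coefficient of the total weight of the induced test configuration of that divisor. It is non-positive, since all truncated weights are non-positive. Thus $\EH(\cX')\le d^{1/(n+1)}\EH(\cX)$.

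If $\sigma(M,L)\le0$, Theorems~\ref{thm:value} and \ref{thm:sign} give $\sigma(M,L)=\sigma^{\alg}(M,L)$. The required inequality then follows from Proposition~\ref{prop:upper}. Suppose finally that $\pi$ is unramified. A contact form of constant non-positive scalar curvature is a CR Yamabe minimizer \cite{JL}, so the pull-back of a minimizer on $X_\varphi$ is again a minimizer. This gives the reverse inequality.
\end{proof}

\end{document}
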